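# An Exactly Magic Baseline

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the "magic" baseline of about 7500 km, the CP phase $\delta$ drops out of the $\nu_e\to\nu_\mu$ probability only to second order in $\theta_{13}$ and $\Delta m^2_{21}/\Delta m^2_{31}$. We prove that in uniform matter no baseline and energy make this cancellation exact in the resonant channel while leaving a signal. The earth's core removes the obstruction. For the PREM density profile, normal hierarchy and present-day benchmark parameters, there is a point with $L=11000\pm40$ km and $9.3<E<10.8$ GeV at which all nine oscillation probabilities are independent of $\delta$ to all orders. There $P_{e\mu}$ exceeds $0.075\sin^2\theta_{23}$ and is separated from the inverted-hierarchy prediction for every $\delta$.

---

A measurement of the "golden channel" probability $P_{e\mu}$ [1] entangles the mixing angles and $sgn(\Delta m^2_{31})$ with the CP phase $\delta$. The magic baseline [2] was proposed to separate them. Agarwalla, Choubey and Raychaudhuri [3] argued that a $\beta$-beam sent over the nearly magic 7152 km from CERN to INO measures $\theta_{13}$ and the mass hierarchy free of degeneracies. They later extended the reach to $\sin^22\theta_{13}\simeq5\times10^{-4}$, but saw numerically that a $\delta$ dependence survives when $\theta_{13}$ is large [4]. Since $\sin^22\theta_{13}\simeq0.087$ [5], the reach is no longer an issue, whereas the residual dependence is. Here we show that it can be removed completely.

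The closest earlier work is that of Smirnov [6]. He found, perturbatively and for constant density, that the amplitude responsible for the $\delta$ dependence has a non-zero minimum of order $\theta_{13}^2$. At resonance his formula implies a modulation of $P_{e\mu}$ by about $\pm1.5\%$. He also identified, at lowest order, two further magic trajectories through the core. The "magic lines" of [7] and the bimagic baseline [8] likewise rest on approximations. It has been pointed out that exact zeros can occur only at isolated points of the $(L,E)$ plane, because the amplitudes are complex [9]. To our knowledge, no such point with a sizable $P_{e\mu}$ has been located or shown to exist. The one we establish lies near the first of Smirnov's core trajectories.

We use the standard propagation basis [7], denoted $(e,w,t)$, which is obtained from the flavour basis by removing $\theta_{23}$ and $\delta$. If $S$ is the evolution matrix in this basis, then for any density profile

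$$P_{e\mu}=\left|\cos\theta_{23}\,S_{we}+e^{i\delta}\sin\theta_{23}\,S_{te}\right|^2. \tag{1}$$

Let $s=\sin\theta_{13}$, $c=\cos\theta_{13}$, $\Delta m^2_{ee}=\Delta m^2_{31}-\sin^2\theta_{12}\,\Delta m^2_{21}$, and

$$k=\frac{\Delta m^2_{ee}}{2E},\qquad \beta=\frac{\Delta m^2_{21}\cos2\theta_{12}}{2E},\qquad \epsilon=\frac{\Delta m^2_{21}\sin2\theta_{12}}{4E},\qquad g=ksc .$$

After a multiple of the identity is subtracted, the Hamiltonian $H$ is real and symmetric with $H_{ww}=0$. The state $w$ couples to $(e,t)$ through the vector $\epsilon u$, and the $(e,t)$ block is $h$, where

$$u=\begin{pmatrix}c\\-s\end{pmatrix},\qquad h=\begin{pmatrix}V+ks^2-\beta& g\\ g& kc^2-\beta\end{pmatrix}. \tag{2}$$

Here $V=\sqrt2G_Fn_e$, with the opposite sign for antineutrinos. No approximation has been made. We call $(L,E)$ **exactly magic** if $P_{e\mu}$ is non-zero and independent of $\delta$. By Eq. (1), this means that exactly one of $S_{we}$ and $S_{te}$ vanishes.

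Consider first uniform matter, where $S=e^{-iHL}$ is symmetric. At an exactly magic point, orthogonality of the columns of $S$ forces $S_{wt}=0$. Hence $v=w$ or $v=t$ is an eigenvector of $S$. Since $S$ commutes with $H$, the vectors $Hv$ and $H^2v$ belong to the same eigenvalue. If $v,Hv,H^2v$ are independent, $S$ is a multiple of the identity and $P_{e\mu}=0$.

For $v=w$ they are always independent, because $Hw=\epsilon u$ and $hu=-\beta u+Vc\,e$. For $v=t$ they are dependent only if $(H_{wt},H_{et})=s(-\epsilon,kc)$ is an eigenvector of the $(w,e)$ block. This requires

$$V=-\frac{k^2-\beta k-\epsilon^2}{k}=-\frac{\Delta m^2_{31}\Delta m^2_{32}}{2E\,\Delta m^2_{ee}},$$

and therefore $Vk<0$. Thus **uniform matter has no exactly magic point in the resonant channel**, $Vk>0$, at any baseline or energy.

The earth is not uniform, but each chord is symmetric about its midpoint. Let $\ell=L/2$, and let $W$ evolve a state from the midpoint to the detector, so that $S=WW^T$. A neutrino entering as $w$ reaches the midpoint as $\chi=W^Tw$. Write $(\chi_e,\chi_t)=\epsilon\chi_w\eta$. The rows of $W$ are orthogonal, so $W_{aw}+\epsilon\sum_bW_{ab}\eta_b^*=0$ for $a,b\in\{e,t\}$. Substituting this in $S_{aw}=(W\chi)_a$ gives the exact relation

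$$S_{aw}=S_{wa}=2i\epsilon\chi_w\,(W_{ae}G_e+W_{at}G_t),\qquad G\equiv{\rm Im}\,\eta . \tag{3}$$

If $G=0$, the state $w$ decouples from $S$. The phase $\delta$ can then be absorbed into $\nu_e$, and it disappears from every oscillation probability. We therefore seek a common zero of two real functions of $(L,E)$.

Our benchmark values are $\Delta m^2_{ee}=2.5\times10^{-3}\,{\rm eV}^2$, $\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$, $\sin^2\theta_{12}=0.31$ and $\sin^2\theta_{13}=0.022$. All lie within the $2\sigma$ ranges of [5], which favours normal hierarchy. The parameters $\theta_{23}$ and $\delta$ are arbitrary.

Lengths are measured in units of 1000 km. Then $k=6.335\,{\rm GeV}/E$, $\beta=0.0114k$ and $\epsilon=0.01387k$. With $\rho$ in g/cc, we take $V=0.1806\rho$ in the core and $V=0.1918\rho$ outside it, corresponding to electron fractions of 0.467 and 0.496. A chord is labelled by its half-length $\ell_c$ inside the core. We work in the rectangle

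$$\mathcal R:\qquad 1.25\le\ell_c\le1.39,\qquad 0.59\le k\le0.68 ,$$

which lies within $10962\le L\le11030$ km and $9.31\le E\le10.74$ GeV. Throughout $\mathcal R$,

$$\ell<5.52,\qquad g<0.1,\qquad s<0.149,\qquad \epsilon<0.0095 .$$

We compare the PREM profile [10] with the five-step profile $V_0$ of Table 1. Let $z$ be the distance from the midpoint. Shell $j$ ends at $z_j=(R_j^2-R_1^2+\ell_c^2)^{1/2}$ and has width $d_j=z_j-z_{j-1}$, with $z_0=0$ and $z_5=\ell$. The only property of PREM that we need is that, on all chords in $\mathcal R$,

$$\int_0^\ell|D(z)|\,dz\le0.07,\qquad D(z)\equiv\int_0^z(V-V_0)\,dz' . \tag{4}$$

| $j$ | outer radius $R_j$ | step value $V_j$ | auxiliary density (bottom, top) | $d_j\le$ | $\lvert Q\rvert\le$ |
|---|---|---|---|---|---|
| 1 | 3.480 | $1.7887+0.0273\,\ell_c^2$ | 10.341, 9.903 | 1.390 | 0.0003 |
| 2 | 4.100 | 1.040 | 5.566, 5.257 | 1.253 | 0.0014 |
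| 3 | 4.900 | 0.970 | 5.257, 4.844 | 1.167 | 0.0014 |
| 4 | 5.701 | 0.886 | 4.844, 4.381 | 1.017 | 0.0014 |
| 5 | 6.371 | 0.690 | 3.95, 3.23 | 0.796 | 0.026 |

*Table 1. The step profile and the data used to check Eq. (4). The bottom of shell 1 is the deepest radius reached, $r=3.190$. The last bound on $Q$ holds below the crust.*

To check Eq. (4), recall that with $\hat r=r/6.371$ the PREM densities of the outer core and lower mantle are, respectively,

$$12.5815-1.2638\hat r-3.6426\hat r^2-5.5281\hat r^3,\qquad 7.9565-6.4761\hat r+5.5283\hat r^2-3.0807\hat r^3 .$$

In each shell introduce an auxiliary density linear in $r^2$, with the end values of Table 1. In shells 1–4 it interpolates these polynomials, with error at most $(\Delta r^2)^2\max|d^2\rho/d(r^2)^2|/8$. In terms of $V$, PREM minus the auxiliary function then lies in $[0,0.0003]$ in shell 1, in $[-0.0019,0]$ in shells 2 and 3, and in $[-0.0006,0.0004]$ in shell 4.

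In shell 5, PREM is piecewise linear in $r$. Its values are 3.992, 3.976, 3.724/3.543, 3.436/3.359 and 3.381 at $r=5.701$, 5.771, 5.971, 6.151 and 6.347, where a slash marks a jump. It stays within 0.13 g/cc of the auxiliary density. The path average of the auxiliary potential, minus $V_j$, is $-0.0002$ in shell 1, between 0.0009 and 0.0014 in shells 2 and 3, and between 0 and 0.0005 in shells 4 and 5.

Consequently $V-V_0$ is the sum of two pieces. The first is linear in $z^2$ with zero mean in each shell. If it falls by $\kappa_j$ across shell $j$, it contributes $\sum_j\kappa_jd_j^2/12<0.045$ to Eq. (4). The second is a remainder $Q$, bounded as in Table 1, except that $|Q|<0.43$ in the crust and ocean, which occupy less than 0.03 of path length. It contributes at most

$$\int_0^\ell|Q|\,(\ell-z)\,dz<0.0024+0.0126+0.0083+0.0002<0.024 .$$

The four terms come from the core, shells 2–4, shell 5 and the crust. This proves Eq. (4).

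We now evaluate the step profile in closed form. Let $U(z)$ be the $2\times2$ evolution generated by $h$ from the midpoint to $z$, and define

$$y=-i\int_0^\ell U(z)^Tu\,dz,\qquad F={\rm Im}\,y,\qquad q=2\,{\rm Im}\,[U_{ee}^*(\ell)\,U_{et}(\ell)] . \tag{5}$$

These quantities are exact in $\theta_{13}$, and we show below that $F$ and $|q|$ approximate $G$ and $|S_{te}|$. In shell $j$, put $\mu_j=(V_j-k\cos2\theta_{13})/2$ and $\omega_j=(\mu_j^2+g^2)^{1/2}$. Then

$$U(z_j)=e^{-iM_j}\begin{pmatrix}A_j&-B_j^*\\B_j&A_j^*\end{pmatrix},\qquad M_j=\sum_{i\le j}\Big(\frac{V_i+k}{2}-\beta\Big)d_i ,$$

$$\begin{pmatrix}A_j\\B_j\end{pmatrix}=\Big[\cos\omega_jd_j-i\,\frac{\mu_j\sigma_z+g\sigma_x}{\omega_j}\sin\omega_jd_j\Big]\begin{pmatrix}A_{j-1}\\B_{j-1}\end{pmatrix}, \tag{6}$$

with $(A_0,B_0)=(1,0)$. Set $p_j=h_j^{-1}u$ and $p_6=0$. Inside shell $j$ one has $-iU^Tu=d(U^Tp_j)/dz$, so

$$F=\sum_{j=1}^5{\rm Im}\,U(z_j)^T\,(p_j-p_{j+1}),\qquad q=2\,{\rm Im}(A_5B_5). \tag{7}$$

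The off-diagonal element of $U(\ell)U(\ell)^T$ equals $iq\,e^{-2iM_5}$. We need Eq. (7) at only six points. Table 2 shows the arithmetic for one of them, and Table 3 gives all six. The entries were evaluated by hand to five decimals and then rounded.

| $j$ | $M_j$ | $A_j$ | $B_j$ | $p_j$ | term in $(F_e,F_t)$ |
|---|---|---|---|---|---|
| 1 | 1.5049 | $0.6971-0.7104i$ | $-0.0970i$ | $(0.5544,-0.3442)$ | $(0.3148,-0.0391)$ |
| 2 | 2.5172 | $0.4438-0.8792i$ | $-0.0473-0.1665i$ | $(0.9790,-0.4087)$ | $(-0.0305,-0.0182)$ |
| 3 | 3.4194 | $0.2067-0.9495i$ | $-0.0945-0.2164i$ | $(1.0502,-0.4195)$ | $(-0.0945,-0.0365)$ |
| 4 | 4.1626 | $0.0297-0.9585i$ | $-0.1407-0.2461i$ | $(1.1505,-0.4347)$ | $(-0.1732,-0.1059)$ |
| 5 | 4.6665 | $-0.0353-0.9468i$ | $-0.1938-0.2543i$ | $(1.4806,-0.4848)$ | $(0.1004,0.3421)$ |

*Table 2. Eqs. (6) and (7) at $\ell_c=1.25$, $k=0.59$.*

| $\ell_c$ | $k$ | $M_5$ | $A_5$ | $B_5$ | $F_e$ | $F_t$ | $q$ |
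|---|---|---|---|---|---|---|---|
| 1.25 | 0.590 | 4.666 | $-0.035-0.947i$ | $-0.194-0.254i$ | $+0.117$ | $+0.142$ | 0.385 |
| 1.25 | 0.635 | 4.787 | $0.066-0.930i$ | $-0.215-0.291i$ | $+0.125$ | $+0.021$ | 0.361 |
| 1.25 | 0.680 | 4.907 | $0.164-0.900i$ | $-0.236-0.328i$ | $+0.136$ | $-0.101$ | 0.318 |
| 1.39 | 0.590 | 4.759 | $-0.105-0.945i$ | $-0.202-0.234i$ | $-0.150$ | $+0.106$ | 0.430 |
| 1.39 | 0.635 | 4.880 | $-0.002-0.937i$ | $-0.224-0.269i$ | $-0.140$ | $-0.019$ | 0.420 |
| 1.39 | 0.680 | 5.001 | $0.098-0.914i$ | $-0.246-0.306i$ | $-0.128$ | $-0.144$ | 0.391 |

*Table 3. Values for the step profile. $F_e$ changes sign with the baseline, and $F_t$ with the energy.*

Three estimates carry these signs over to the exact problem on the whole boundary of $\mathcal R$.

The first controls all **higher orders in the solar coupling**. Along the incoming half of the chord, at distance $x$ from the source, the Schrödinger equation gives

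$$i\eta'=h\eta+u-\epsilon^2(u^T\eta)\,\eta,\qquad \eta(0)=0 .$$

Since $h$ is Hermitian, $\|\eta\|'\le1+\epsilon^2\|\eta\|^2$. Hence $\|\eta\|\le\tan(\epsilon x)/\epsilon$, and $\chi_w$ never vanishes. Without the last term, the solution at the midpoint is $y$. For any profile, therefore,

$$\|G-F\|\le\int_0^\ell\tan^2(\epsilon x)\,dx<0.006 . \tag{8}$$

A state starting in the $(e,t)$ plane acquires a $w$ component of at most $\epsilon x$. The $(e,t)$ block of $W$ thus differs from $U(\ell)$ by at most $(\epsilon\ell)^2/2$, and that of $S$ differs from $UU^T$ by at most $(\epsilon L)^2/2$. In particular,

$$\big|\,|S_{te}|-|q|\,\big|<0.006 . \tag{9}$$

The second controls the **departure from the step profile**. Consider the potential $V_0+\tau D'$ for $0\le\tau\le1$, and let $\Pi=ee^T$. Duhamel's formula, integrated by parts, gives

$$\partial_\tau U(z)=-iD(z)\,\Pi\,U(z)-g\int_0^zD(z')\,U(z,z')\,(te^T-et^T)\,U(z')\,dz' . \tag{10}$$

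Over a distance $\xi$, the off-diagonal elements of $U$ are at most $g\xi$, so that $|u^TUt|\le s+g\xi$. Inserting Eq. (10) in Eq. (5) yields $|\partial_\tau y_a|\le\int_0^\ell|D|K_a\,dz$. With $x=\ell-z$,

$$K_a=|U_{ea}(z)|\,\big(1+gsx+\tfrac12g^2x^2\big)+gx\,|U_{ta}(z)| ,$$

$$K_e\le1+gs\ell+\tfrac12g^2\ell^2<1.24,\qquad K_t\le g\ell+\tfrac14g^2s\ell^2+\tfrac2{27}g^3\ell^3<0.58 .$$

The first term of Eq. (10) only rephases the row $e$ of $U$, which leaves $q$ unchanged. The second changes that unit row by at most $g\int|D|$, and $q$ by at most twice this. By Eq. (4), passing from the step profile to PREM causes changes

$$|\Delta F_e|<0.087,\qquad|\Delta F_t|<0.041,\qquad|\Delta q|\le0.014 . \tag{11}$$

The third controls the step profile **between the tabulated points**. Since $h$ is linear in $k$ with $\|\partial_kh\|\le1$, we have $\|\partial_k^2U(z)\|\le z^2$ and $\|\partial_k^2F\|\le\ell^3/3$. Linear interpolation in $k$ therefore errs by at most $(0.045^2/8)\,\ell^3/3<0.015$.

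A change of $\ell_c$ moves the end point, moves the inner boundaries at the rates $\ell_c/z_j$, and changes $V_1$. Using $|U_{et}(z)|\le gz$, these three effects give

$$\Big|\frac{\partial F_t}{\partial\ell_c}\Big|\le\frac{\ell_c}{\ell}(s+g\ell)+g\ell_c\sum_{j=1}^4(V_j-V_{j+1})(\ell-z_j)+\frac{g\ell\,\ell_c^2}{2}\frac{dV_1}{d\ell_c}<0.18+0.55+0.05<0.8 .$$

On an edge of constant $k$, $F_t$ is thus within $0.8\times0.07=0.056$ of the mean of its two corner values.

For $q$, note that $e^{2iM_5}UU^T$ is a product of ten factors $e^{-iX_j}$, with each $X_j=d_j(\mu_j\sigma_z+g\sigma_x)$ occurring twice. From $\|\partial_kX_j\|=d_j/2$ we obtain $|\partial_k^2q|\le\ell^2$. With primes now denoting $\partial/\partial\ell_c$, the core has $\|X_1'\|<0.70$ and $\|X_1''\|<0.12$. The other shells have $\omega_j<0.254$, $\sum_{j\ge2}|d_j'|<0.78$ and $|d_j''|<0.4$. Hence

$$|q''|\le\Big(2\sum_j\|X_j'\|\Big)^2+2\sum_j\|X_j''\|<5 .$$

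Bilinear interpolation of $q$ from Table 3 therefore errs by less than $0.008+0.013$.

We can now **locate the magic point**. On the edges $\ell_c=1.25$ and $\ell_c=1.39$, the exact $G_e$ differs from the interpolated $F_e$ by less than

$$0.006+0.087+0.015=0.108 .$$

The tabulated values all exceed 0.116 in magnitude. So $G_e>0$ on the first edge and $G_e<0$ on the second.

On the edges $k=0.59$ and $k=0.68$, the exact $G_t$ differs from the corner means, $+0.124$ and $-0.123$, by less than

$$0.006+0.041+0.056=0.103 .$$

So $G_t>0$ on the first edge and $G_t<0$ on the second.

The Poincaré–Miranda theorem [11] states that two continuous functions on a rectangle have a common zero if each takes opposite signs on its own pair of opposite edges. Hence $G=0$ at some $(L_*,E_*)$ in $\mathcal R$. Moreover, everywhere in $\mathcal R$, $|S_{te}|$ is within $0.006+0.014+0.021=0.041$ of the interval $[0.317,0.431]$. We have proved the following.

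**For PREM, and for every piecewise continuous spherical profile obeying Eq. (4), there is a point with $\mathbf{10962\le L_*\le11030}$ km and $\mathbf{9.31\le E_*\le10.74}$ GeV at which all nine neutrino oscillation probabilities are exactly independent of $\delta$. At this point**

$$P_{e\mu}=\sin^2\theta_{23}\,(1-P_{ee}),\qquad \mathbf{0.075<1-P_{ee}<0.225}. \tag{12}$$

Neither the point nor $P_{ee}$ depends on $\theta_{23}$ or $\delta$. With $\theta_{13}$, $\theta_{12}$ and the mass splittings fixed by reactor data, Eq. (12) determines $\sin^2\theta_{23}$ with no octant ambiguity and no correlation with $\delta$. As an estimate only, interpolation in Table 3 gives $L_*\approx10990$ km, $E_*\approx10$ GeV and $P_{e\mu}\approx0.15\sin^2\theta_{23}$.

We turn to the **separation of the two signs of $\Delta m^2_{31}$**. For inverted hierarchy, replace $k$ by $-k$ in Eq. (2) and let $g$ denote the magnitude of the off-diagonal element. Eqs. (3) and (8)–(11) remain valid, and now $\mu_j=(V_j+k\cos2\theta_{13})/2$. Define

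$$\vartheta_j=\tfrac12\arctan(g/\mu_j),\qquad\vartheta_6=0,\qquad\Phi_j=2\sum_{i\le j}\omega_id_i .$$

After each shell is diagonalized, $UU^T$ is a product of diagonal phase matrices and rotations through $\pm(\vartheta_j-\vartheta_{j+1})$. Only odd orders in these angles contribute to its off-diagonal element. With $T=2\sum_j|\vartheta_j-\vartheta_{j+1}|$,

$$|q|\le2\sum_j|\vartheta_j-\vartheta_{j+1}|\,|\sin\Phi_j|+\sinh T-T .$$

On $\mathcal R$ the angles increase from $\vartheta_1$ to $\vartheta_5$, with $\vartheta_5<0.074$, $\vartheta_2-\vartheta_1<0.019$ and $\vartheta_5-\vartheta_2<0.016$. The phases $\Phi_1$ and $\Phi_5$ increase with both $k$ and $\ell_c$. Their corner values give $3.00<\Phi_1<3.48$ and $9.31<\Phi_5<9.99$. Therefore

$$|q|<2\,(0.074\times0.54+0.019\times0.34+0.016)+0.002<0.127 ,$$

and Eqs. (9) and (11) give $|S_{te}|<0.15$.

The vectors $p_1,\dots,p_5$ lie in order on a straight line, because only one element of $h$ depends on $V$. Eq. (7) then gives $\|F\|\le\|p_1-p_5\|+\|p_5\|<0.95+1.49$. By Eqs. (3), (8) and (11), $|S_{we}|\le2\epsilon\|G\|<0.05$.

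It follows that **inverted hierarchy gives $\mathbf{P_{e\mu}<0.025}$ throughout $\mathcal R$, for all $\delta$ and $\theta_{23}$**. At the magic point, **normal hierarchy gives $\mathbf{P_{e\mu}>0.033}$** whenever $\sin^2\theta_{23}\ge0.44$, which covers the $3\sigma$ range of [5]. No choice of $\delta$ and $\theta_{23}$ lets the wrong hierarchy imitate the signal.

The cancellation in $P_{e\mu}$ is also **stable**. The signs found above imply that $G$ winds once around the origin along the boundary of $\mathcal R$. The real-linear map $G\mapsto W_{ee}G_e+W_{et}G_t$ in Eq. (3) has determinant ${\rm Im}(W_{ee}^*W_{et})$. This is within 0.003 of $q/2$, so it does not vanish on $\mathcal R$, and neither do $\chi_w$ and $S_{te}$. The coefficient $S_{we}^*S_{te}$ of $e^{i\delta}$ in Eq. (1) thus has winding number $\pm1$, and every continuous function sufficiently close to it has a zero in $\mathcal R$.

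Sufficiently small changes of the oscillation parameters or of the density, including asymmetric ones, therefore move the zero without removing it. The same holds when the coefficient is averaged over a sufficiently narrow energy spectrum. The total appearance rate of such a beam is then exactly independent of $\delta$ at a suitable baseline and central energy.

The result has definite limits. Unlike the lowest-order magic condition, the exact one fixes the energy as well as the distance. It suits the monochromatic electron-capture variant of the $\beta$-beam [12], at a very high boost. We have not shown that it extends to the full $^8$B spectrum, which peaks near $E_*$ for $\gamma\approx700$. The beam must point about $60^\circ$ below the horizontal, as in other core-crossing proposals [13], and tuning to the point is limited by our knowledge of the earth's density. Our statements concern probabilities, and we claim no gain in event rate over [3,4].

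To sum up, the magic baseline underlying the CERN–INO proposal removes $\delta$ only approximately, and in uniform matter no retuning can repair this in the resonant channel. A chord of about 11000 km through the outer core, at an energy near 10 GeV, removes $\delta$ from every channel to all orders in $\theta_{13}$ and $\Delta m^2_{21}$. The golden channel remains sizable there, is exactly proportional to $\sin^2\theta_{23}$, and distinguishes the two mass hierarchies.
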